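\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-intro}{Theorem \ref{main}}
\newtheorem*{bound-intro}{Theorem \ref{bound}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Parity and the Kirby-Thompson invariant of knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Campisi, Taylor, and Tomova showed that a surface in $S^4$ whose Kirby-Thompson invariant vanishes is unknotted. We give a short proof based on the parity of the number of punctures enclosed by a curve. The proof needs only one of the three distances defining the invariant to vanish. We also recover their lower bound for irreducible surfaces and their unknotting theorem in $B^4$.
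\end{abstract}

\maketitle

\section{Introduction}

Kirby and Thompson \cite{KT} measure the complexity of a trisected 4-manifold using loops in the cut complex. Blair, Campisi, Taylor, and Tomova \cite{BCTT} carried this idea over to the bridge trisections of Meier and Zupan \cite{MZ}. Their invariant $\L$ is a sum of three distances in the pants complex of the trisection surface. This note gives a simpler proof of their main theorem:

\begin{main-intro}
A smooth closed surface $S\subset S^4$ with $\L(S)=0$ is a distant sum of unknotted 2-spheres and unknotted nonorientable surfaces.
\end{main-intro}

The original proof builds on work of Zupan \cite{Zupan}. One induction computes the distance between the two disk sets of an unlink. A count of reducing spheres and a second induction locate the curves bounding cut disks, and a third induction splits the trisection. Aranda, Pongtanapaisan, and Zhang \cite[Section 3]{APZ} later gave a shorter argument, which also covers $\L\leq 2$. It uses the same distance formula, an induction in which the invariant is passed to summands, and the classification of 3-bridge trisections. The last of these rests on the classification of genus two trisections of 4-manifolds.

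We find all the summands at once. Call a curve of a pants decomposition \emph{free} if each hole of the four-holed sphere around it cuts off an odd number of punctures. Every pants decomposition determines a pairing of the punctures, and only a move on a free curve can change that pairing. A shortest path between the disk sets of an unlink has to change the pairing at every step, so it moves only free curves. When $\L=0$, the other curves therefore bound disks in all three tangles, and they cut the trisection into pieces of bridge number at most two. We never compute $\L$ for a summand, and we do not use the 3-bridge classification. Like both earlier proofs, ours uses the classical fact that bridge spheres of unlinks are standard.

The argument works as soon as \emph{one} of the three distances vanishes (Theorem \ref{oneterm}), a strengthening that appears to be new. Some of its ingredients have precedents. Odd and even curves are used in \cite{APTZ}, where shortest paths for 4-bridge splittings of the two-component unlink are described. For a decomposition lying in a disk set, the strands of the tangle are represented by disjoint paths in the dual tree in \cite[Section 4]{APZ}. Our contribution is to define these paths by parity for every decomposition and to follow them along a geodesic. This replaces the lower bound in \cite[Lemma 5.6]{BCTT} and all of \cite[Lemmas 5.8--5.10]{BCTT}.

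Two of our lemmas, combined with a count from \cite{BCTT}, also give a direct proof of a second theorem of that paper. Here a connected orientable surface is \emph{irreducible} if it is knotted and is not the connected sum of a knotted surface with an unknotted surface of positive genus.

\begin{bound-intro}
An irreducible closed, connected, orientable surface $S\subset S^4$ of genus $g$ satisfies $\L(S)>b(S)-g-2$.
\end{bound-intro}

We do not revisit the bound for prime surfaces in \cite{BCTT}.

\subsection{Outline}
Section \ref{sec:tri} recalls bridge trisections and the facts we quote about them. Section \ref{sec:sums} explains how to cut a trisection into summands. Section \ref{sec:pants} defines $\L$ and contains the parity argument. Section \ref{sec:main} proves the theorems above. Section \ref{sec:rel}, which is not needed for them, extends the argument to surfaces in $B^4$.

\subsection{Terminology, conventions, and notation}
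We work smoothly and up to diffeomorphism. A connected orientable surface in $S^4$ is \emph{unknotted} if it bounds a handlebody. A connected nonorientable one is \emph{unknotted} if it is a connected sum of standard projective planes.

Until Section \ref{sec:rel}, $\Sigma$ is a sphere with $2b$ marked points, called \emph{punctures}. Curves in $\Sigma$ are simple and closed and miss the punctures. A curve is \emph{essential} if each side contains at least two punctures. It is \emph{odd} or \emph{even} according to the number of punctures on either side. The \emph{cuffs} of a connected subsurface are its boundary curves and its punctures, and we count each puncture as an odd cuff. Since $2b$ is even, the number of odd cuffs is always even. A \emph{pair of pants} is a connected subsurface with three cuffs.

A tangle $\kappa$ in a ball bounded by $\Sigma$ is \emph{trivial} if it is obtained by pushing in disjoint arcs of $\Sigma$, called \emph{shadows}. A \emph{c-disk} is a properly embedded disk meeting $\kappa$ transversely in at most one interior point. We allow its boundary to be inessential. Counting endpoints on one side shows that a c-disk meets $\kappa$ exactly when its boundary is odd. A curve that crosses the shadows at most once bounds a c-disk: push a disk of $\Sigma$ into the ball, past the strands.

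\section{Bridge trisections}\label{sec:tri}

Write $S^4$ in the standard way as a union of 4-balls $X_1,X_2,X_3$, meeting pairwise in 3-balls $B_{ij}=B_{ji}$ with common boundary $\Sigma$.

\begin{definition}[Meier-Zupan]
This decomposition is a \emph{$(b;c_1,c_2,c_3)$-bridge trisection} $\T$ of a closed surface $S$ if each $T_{ij}=S\cap B_{ij}$ is a trivial tangle of $b$ strands and each $S\cap X_i$ is a boundary-parallel collection of $c_i$ disks. The three tangles $(B_{ij},T_{ij})$ form the \emph{spine}, and $b$ is the \emph{bridge number}. The least bridge number of a trisection of $S$ is denoted $b(S)$.
\end{definition}

Each $T_{ij}\cup T_{jk}$ is an unlink of $c_j$ components, and $\chi(S)=c_1+c_2+c_3-b$. It is convenient to allow the empty surface, with $b=0$, as a summand. Recall that a \emph{bridge sphere} for a link divides it into two trivial tangles, and that a \emph{perturbation} adds a cancelling maximum and minimum near a puncture. We quote three facts.

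\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item Three trivial tangles with common boundary, whose pairwise unions are unlinks, form the spine of a unique bridge trisection \cite[Lemma 2.5 and Section 2.3]{MZ}.
\item Every bridge sphere for the $c$-component unlink is obtained from the standard $c$-bridge sphere by perturbations \cite{Otal,BS}; see \cite[Proposition 2.3]{MZ}.
\item A 1-bridge trisection is a trisection of the unknotted sphere. A 2-bridge trisection is a trisection of an unknotted sphere or projective plane, or is the distant sum of two 1-bridge trisections \cite[Section 4]{MZ}.
\end{enumerate}
\end{theorem}

\section{Cutting a trisection into summands}\label{sec:sums}

Two trisected 4-spheres can be summed at points of their trisection surfaces \cite[Section 2.2]{MZ}. If both points are punctures, the result is a \emph{connected sum} of the bridge trisections and of the surfaces. If neither is, it is their \emph{distant sum}. In both cases the new tangles are boundary connected sums of the old ones. The next lemma reverses this operation. For one curve it is \cite[Lemma 4.1]{BCTT}; we include a proof.

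\begin{lemma}\label{cut}
Let $C\subset\Sigma$ be a collection of disjoint curves, each bounding a c-disk in all three tangles of $\T$. Then $\T$ is assembled from trisections $\T_R$, one for each component $R$ of $\Sigma\setminus C$, by a connected sum for each odd curve and a distant sum for each even curve. The bridge number of $\T_R$ is half the number of odd cuffs of $R$.
\end{lemma}

\begin{proof}
The disks in each tangle may be chosen disjoint. Indeed, suppose a c-disk $D$ meets a disjoint family of c-disks, and take a circle of intersection innermost in the family. The two subdisks it bounds form a sphere, so both miss the tangle or both meet it once. Exchanging them replaces $D$ by a c-disk with fewer intersections.

It now suffices to cut along one curve, since the other disks survive in the pieces. Cut the three tangles along the three disks. On either side we obtain three tangles with a common boundary, namely that side of $\Sigma$ capped by a disk with at most one puncture.

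Fix a side. From one of the original tangles, delete the strands lying wholly on the other side. What remains is a trivial tangle meeting the other side in at most one arc. That arc is unknotted, because the unknot has no nontrivial summand. Cutting off the other side therefore does not change this tangle up to diffeomorphism, so the new tangle is trivial. The same argument, applied to $T_{ij}\cup T_{jk}$ and the sphere formed by two of the disks, shows that each new pairwise union is equivalent to a sublink of an unlink.

By Theorem \ref{facts}(1), both triples are spines of trisections. Their sum at the centers of the capping disks has the same spine as $\T$, so it is $\T$.
\end{proof}

\section{The pants complex and parity}\label{sec:pants}

Assume $b\geq2$. A \emph{pants decomposition} of $\Sigma$ is a set of $2b-3$ disjoint essential curves, taken up to isotopy, that cut $\Sigma$ into pairs of pants. These are the vertices of the \emph{pants complex}. An edge, or \emph{move}, replaces one curve by a curve having geometric intersection number two with it. Let $d$ be the path metric. The \emph{disk set} $\D_\kappa$ of a trivial tangle $\kappa$ consists of the decompositions all of whose curves bound c-disks. For trivial tangles $\kappa$ and $\lambda$ with boundary $\Sigma$, a pair $(x,y)\in\D_\kappa\times\D_\lambda$ is \emph{efficient} if $d(x,y)=d(\D_\kappa,\D_\lambda)$.

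\begin{definition}[Blair-Campisi-Taylor-Tomova]
The invariant $\L(\T)$ is the minimum of
\begin{equation}\label{eq:L}
d(p^1_{12},p^2_{12})+d(p^2_{23},p^3_{23})+d(p^3_{31},p^1_{31})
\end{equation}
over all choices of efficient pairs $(p^j_{ij},p^j_{jk})$ for the three unlinks $T_{ij}\cup T_{jk}$. If $b=1$, set $\L(\T)=0$. The minimum of $\L(\T)$ over trisections of $S$ with bridge number $b(S)$ is $\L(S)$.
\end{definition}

For the rest of this section, $\Sigma$ is a bridge sphere for a $c$-component unlink $\kappa\cup\lambda$.

\subsection{A short path}
The following bound is known \cite{Zupan,BCTT}. We prove it by writing down a path.

\begin{lemma}\label{path}
We have $d(\D_\kappa,\D_\lambda)\leq b-c$.
\end{lemma}

\begin{proof}
On the standard $c$-bridge sphere, the shadows of the two tangles form $c$ bigons bounding disjoint disks. A perturbation subdivides a side into three. So, by Theorem \ref{facts}(2), we may choose shadows forming $c$ polygons that bound disjoint disks, with sides belonging alternately to $\kappa$ and $\lambda$.

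Identify $\Sigma$ with $\mathbb C\cup\{\infty\}$ so that the punctures are $1,\dots,2b$, each polygon is a real interval together with the upper semicircle on it, and the shadows of $\kappa$ are the segments $[2i-1,2i]$. The shadows of $\lambda$ are then the $c$ semicircles and $b-c$ of the segments $[2i,2i+1]$. The circles
\[
\gamma_k=\{z:|z|=k+\tfrac12\},\qquad 2\leq k\leq 2b-2,
\]
form a pants decomposition. Each crosses the shadows of $\kappa$ at most once, so this decomposition lies in $\D_\kappa$.

For each shadow $[2i,2i+1]$ of $\lambda$, replace $\gamma_{2i}$ by the boundary of a thin neighborhood of that segment. These are $b-c$ moves. The new curves miss the shadows of $\lambda$. Each remaining $\gamma_k$ misses the straight shadows of $\lambda$ and crosses the union of the semicircles at most once. So the final decomposition lies in $\D_\lambda$.
\end{proof}

\subsection{Free and rigid curves}

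\begin{definition}
For a curve $s$ of a pants decomposition $x$, let $Q(s)$ be the union of the two pairs of pants adjacent to $s$. The curve $s$ is \emph{free} if all four cuffs of $Q(s)$ are odd, and \emph{rigid} otherwise. Let $r(x)$ be the set of rigid curves of $x$.
\end{definition}

\begin{lemma}\label{free}
Odd curves are rigid, and each component of $\Sigma\setminus r(x)$ has at most four cuffs. A move that replaces a free curve does not change $r(x)$.
\end{lemma}

\begin{proof}
A free curve $s$ is a cuff of a pair of pants whose other two cuffs are odd, so $s$ is even. Thus odd curves are rigid, and in particular so are the boundary curves of $Q(s)$. Hence each component of $\Sigma\setminus r(x)$ is a pair of pants or some $Q(s)$.

If a free curve $s$ is replaced by $s'$, then $Q(s')=Q(s)$, so $s'$ is free. The boundary curves of $Q(s)$ are still odd, and for every other curve $t$ the subsurface $Q(t)$ is unchanged.
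\end{proof}

\begin{lemma}[The Parity Lemma]\label{parity}
If $(x,y)$ is an efficient pair for an unlink, then $r(x)=r(y)$.
\end{lemma}

\begin{proof}
Let $z$ be any pants decomposition. Its dual tree has a trivalent vertex for each pair of pants, a leaf for each puncture, and an edge for each cuff. Each trivalent vertex meets zero or two odd edges, and each leaf meets one. So the odd edges form $b$ disjoint paths joining the punctures in pairs. Call this pairing $m(z)$. Two punctures are paired exactly when no even curve of $z$ separates them.

An even curve of $x$ bounds a disk missing $\kappa$, so it cannot separate the ends of a strand. Hence $m(x)$ is the pairing given by the strands of $\kappa$. Likewise $m(y)$ is the pairing given by $\lambda$.

Regard each pairing as a set of $b$ edges on the punctures. The edges of $m(z)$ and $m(y)$ together form disjoint cycles, a shared pair giving a cycle of length two. Let $f(z)$ be the number of cycles. Then
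\[
f(x)=c\qquad\text{and}\qquad f(y)=b.
\]

Consider a move replacing a curve $s$ of $z$. It affects only the way in which the odd cuffs of $Q(s)$ are joined inside $Q(s)$. If $s$ is rigid, there are zero or two odd cuffs and only one way to join them, so $f$ is unchanged. If $s$ is free, at most two pairs of $m(z)$ change. Deleting two edges destroys at least one cycle and inserting two creates at most two, so $f$ increases by at most one.

Along a geodesic from $x$ to $y$, the function $f$ increases by $b-c$. By Lemma \ref{path}, the geodesic has at most $b-c$ moves. Every one of them must therefore replace a free curve, and Lemma \ref{free} gives $r(x)=r(y)$.
\end{proof}

\section{Reducible trisections}\label{sec:main}

\begin{theorem}\label{oneterm}
Let $\T$ be a bridge trisection of a surface in $S^4$. Suppose that $b=1$ or that, for some choice of efficient pairs, one of the three terms of \eqref{eq:L} is zero. Then $\T$ is obtained by connected sums and distant sums from trisections of bridge number at most two. In particular, this holds whenever $\L(\T)\leq2$.
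\end{theorem}

\begin{proof}
We may assume that $b\geq2$ and $p^1_{12}=p^2_{12}$. By the Parity Lemma,
\[
r(p^1_{31})=r(p^1_{12})=r(p^2_{12})=r(p^2_{23}).
\]
Every curve of this set $C$ thus bounds a c-disk in each of $T_{31}$, $T_{12}$, and $T_{23}$. By Lemma \ref{free}, each component of $\Sigma\setminus C$ has at most four cuffs. Apply Lemma \ref{cut}.
\end{proof}

\begin{theorem}[Blair-Campisi-Taylor-Tomova]\label{main}
A smooth closed surface $S\subset S^4$ with $\L(S)=0$ is a distant sum of unknotted 2-spheres and unknotted nonorientable surfaces.
\end{theorem}

\begin{proof}
By Theorems \ref{oneterm} and \ref{facts}(3), $S$ is built from unknotted spheres and projective planes by connected sums and distant sums. Both operations preserve the class of surfaces in the conclusion, since a connected sum of two such surfaces along components $F$ and $F'$ is the distant sum of $F\#F'$ with the other components.
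\end{proof}

\begin{remark}
The invariant $\L^*$ of \cite{APZ} is defined in the same way, except that the two curves exchanged by a move may intersect any number of times. Adding edges preserves Lemma \ref{path}, and the other lemmas do not use the intersection number. So Theorem \ref{oneterm} holds for $\L^*$ as well, which recovers the theorem of \cite{APZ} on trisections with $\L^*\leq2$.
\end{remark}

We turn to the lower bound. The count of moves below comes from the proof of \cite[Theorem 6.5]{BCTT}. Here, and only here, we use the fact that surfaces of bridge number at most three are unknotted \cite[Theorem 1.8]{MZ}.

\begin{theorem}[Blair-Campisi-Taylor-Tomova]\label{bound}
An irreducible closed, connected, orientable surface $S\subset S^4$ of genus $g$ satisfies $\L(S)>b(S)-g-2$.
\end{theorem}

\begin{proof}
Choose a trisection with $b=b(S)$ and efficient pairs realizing $\L(S)$. Join the six decompositions cyclically by geodesics. By Lemma \ref{path}, the resulting loop has length at most
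\[
\L(S)+3b-(c_1+c_2+c_3)=\L(S)+2b+2g-2.
\]
Let $C$ be the set of curves belonging to every vertex of the loop, and let $k=|C|$. Each other curve of $p^1_{12}$ is removed by one move and restored by another. No move exchanges two curves of $p^1_{12}$, as they are disjoint. So the length is at least $2(2b-3-k)$, and
\begin{equation}\label{eq:count}
\L(S)\geq 2(b-g-1)-2(k+1).
\end{equation}

Apply Lemma \ref{cut} to $C$. Since $S$ is connected, all curves of $C$ are odd. Thus $S=S_0\#\cdots\#S_k$, where $S_j$ has genus $g_j$ and a trisection of bridge number $b_j\geq2$, with $\sum g_j=g$ and $\sum(b_j-1)=b-1$.

Suppose some $b_j\leq3$. Then $S_j$ is unknotted, so it is a sphere by irreducibility. Summing the other trisections, at punctures chosen to respect orientations, gives a trisection of $S$ of bridge number $b-b_j+1<b$. This is impossible, so every $b_j\geq4$.

The Euler characteristic formula gives $2-2g_j\geq3-b_j$. Hence the integer $b_j-g_j-1$ is at least $(b_j-1)/2$, and so at least two. Summing over $j$ yields $b-g-1\geq2(k+1)$. With \eqref{eq:count}, this gives $\L(S)\geq b-g-1$.
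\end{proof}

\section{Surfaces in the 4-ball}\label{sec:rel}

We recall the relative setting of \cite[Sections 2 and 5]{BCTT}; see also \cite{Meier}. Now $\Sigma$ is a disk with $2b$ punctures, where $b$ may be a half-integer. Each $T_{ij}$ lies in a copy of $D^2\times I$ with one end $\Sigma$; call the other end the \emph{far end}. It is a trivial tangle made of $n$ vertical arcs and some bridge arcs with both endpoints on $\Sigma$. Each $T_{ij}\cup T_{jk}$ is a \emph{trivial spanning tangle}, that is, a split union of $n$ vertical arcs and an unlink.

The spine also includes $\partial S$, a closed $n$-braid that the far ends cut into three parts. Each part closes up the corresponding $T_{ij}\cup T_{jk}$ to an unlink in which the $n$ arcs lie on distinct components. These unlinks bound unique systems of boundary-parallel disks \cite[Proposition 2.4]{MZ}, so the spine again determines the trisection. The proof of Lemma \ref{cut} then applies unchanged. The piece containing $\partial\Sigma$ is a trisection in $B^4$, and the others are trisections in $S^4$.

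The parity of a curve, including $\partial\Sigma$, is that of the number of punctures it encloses. We count $\partial\Sigma$ as a cuff, and curves parallel to it as inessential. Lemma \ref{free} holds as before. A decomposition lies in the \emph{disk set} if its curves bound a disjoint system of c-disks and annuli subject to two conditions.
\begin{enumerate}
\item Each annulus misses the tangle, runs to the far end, and encloses an even number of vertical arcs. Its curve in $\Sigma$ is therefore even.
\item If $n\leq2$, there are no annuli. Otherwise they meet the far end in essential curves cutting it into unpunctured annuli and pairs of pants, with a once-punctured annulus allowed only along the boundary.
\end{enumerate}
Efficient pairs and $\L$ are defined as before, with $\L=0$ if $2b\leq2$.

In place of Theorem \ref{facts}(2) we quote its relative version, due to Hayashi and Shimokawa: a bridge disk for a trivial spanning tangle is obtained by perturbations from the standard one, which meets each arc once and each circle twice. The circles split off by \cite[Theorem 1.4]{HS2}, and the arcs are treated in \cite{HS1}. As observed in \cite{BCTT}, one passes to their setting of $S^2\times I$ by filling in $\partial D^2\times I$ with a cylinder containing one more vertical arc.

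\begin{lemma}\label{relparity}
If $(x,y)$ is an efficient pair for a trivial spanning tangle, then $r(x)=r(y)$.
\end{lemma}

\begin{proof}
Let the tangle have $c$ circles. We first show that $d(x,y)\leq b-c-n/2$. If $n=0$, delete a neighborhood of $\infty$ from the model in Lemma \ref{path} and add $\gamma_{2b-1}$ to every decomposition.

If $n\geq1$, then by Hayashi-Shimokawa $\Sigma$ is obtained from a horizontal disk $\Sigma_0$ for $n$ vertical arcs by summing with a bridge sphere for an unlink at each puncture. These unlinks have $b+n/2$ bridges and $c+n$ components in all. For $n\geq3$, decompose $\Sigma_0$ into pants by even curves: enclose the punctures in pairs, leaving one out if $n$ is odd, and merge the pairs one at a time. These curves bound vertical annuli satisfying (1) and (2) on both sides. Keep them and the essential summing curves fixed, and follow the path of Lemma \ref{path} in each summand with at least two bridges. This joins the disk sets in $(b+n/2)-(c+n)$ moves, as required.

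Define $m$ and $f$ as in the Parity Lemma, treating $\partial\Sigma$ as an extra puncture if $n$ is odd. Then $f(y)=\lceil b\rceil$. Even curves of $x$ and $y$ bound disks or annuli missing the respective tangles, so $m(x)$ and $m(y)$ pair the ends of the respective bridge arcs. Each circle therefore gives one cycle, and the punctures of each spanning arc lie on a single cycle. Each spanning arc contributes an odd number of vertices, as does the extra puncture, while cycles have even length. Hence $f(x)\leq c+\lceil n/2\rceil$, and
\[
f(y)-f(x)\geq b-c-n/2\geq d(x,y).
\]
As before, every move of a geodesic replaces a free curve.
\end{proof}

Together with Theorem \ref{oneterm}, the next result contains \cite[Theorem 6.1]{BCTT}.

\begin{theorem}
A bridge trisection $\T$ of $S\subset B^4$ with $\L(\T)\leq2$ is obtained from a trisection of $n$ boundary-parallel disks by connected sums and distant sums with trisections in $S^4$ of bridge number at most two. Thus $S$ is obtained from these disks by sums with unknotted spheres and projective planes.
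\end{theorem}

\begin{proof}
If $2b\leq2$, let $C=\varnothing$. Otherwise we may assume $p^1_{12}=p^2_{12}=p$, and we let $C=r(p)$. By Lemma \ref{relparity}, $C$ is contained in a decomposition from each of the three disk sets. No curve of $C$ bounds an annulus of the system in one tangle and a c-disk in another. For their union would meet the spanning tangle at most once, yet separate at least two endpoints on one far end from the other far end.

Let $C'\subset C$ consist of the curves bounding c-disks; it contains all odd curves of $p$. Apply Lemma \ref{cut} to $C'$. If $n\leq1$, also cut along a curve parallel to $\partial\Sigma$, which then bounds c-disks. A curve inside one along which we cut cannot bound an annulus of the system. So each summand in $S^4$ comes from a component of $\Sigma\setminus C$ and has bridge number at most two.

We claim that the summand in $B^4$ has no bridge arcs. This is clear if $n\leq1$ or $2b\leq2$. Otherwise, suppose that its part of $T_{12}$ has a bridge arc. The remaining disks and annuli for $p$ miss this arc, so it joins the two inner cuffs of a single pair of pants $P$. Let $t$ be the outer cuff of $P$. If $t$ were $\partial\Sigma$ or bounded an annulus, the strands starting on the far end inside $t$ would have no way to reach $\Sigma$. So $t$ bounds a disk. As $P$ lies in the outermost piece, $t\notin C'$, and hence $t$ is free. The outer cuff of $Q(t)$ is odd and is also not in $C'$, so it is $\partial\Sigma$. The summand then has three punctures, two of them on a bridge arc. This gives $n=1$, a contradiction.

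The three tangles of this summand are therefore products. Each third of the boundary braid is then an $n$-braid $\beta$ whose closure is the $n$-component unlink. A classical argument shows that $\beta$ is trivial. The group of the closure is the quotient of the free group $F_n$ by the relations $\beta(w)=w$, and it is free of rank $n$. Since $F_n$ is Hopfian, $\beta$ acts trivially on $F_n$, and Artin's action is faithful. So the summand has the spine of $\{n\text{ points}\}\times D^2\subset D^2\times D^2$, a collection of boundary-parallel disks. The last assertion follows from Theorem \ref{facts}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{APTZ} R. Aranda, P. Pongtanapaisan, S. A. Taylor, and S. Zhang, \emph{Bounding the Kirby-Thompson invariant of spun knots}, arXiv:2112.02420.

\bibitem{APZ} R. Aranda, P. Pongtanapaisan, and S. Zhang, \emph{Bounds for Kirby-Thompson invariants of knotted surfaces}, arXiv:2206.02936.

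\bibitem{BS} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{BCTT} R. Blair, M. Campisi, S. A. Taylor, and M. Tomova, \emph{Kirby-Thompson distance for trisections of knotted surfaces}, J. London Math. Soc. \textbf{105} (2022), 765--793; arXiv:2002.03991.

\bibitem{HS1} C. Hayashi and K. Shimokawa, \emph{Heegaard splittings of trivial arcs in compression bodies}, J. Knot Theory Ramifications \textbf{10} (2001), 71--87.

\bibitem{HS2} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. \textbf{197} (2001), 301--324.

\bibitem{KT} R. Kirby and A. Thompson, \emph{A new invariant of 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10857--10860.

\bibitem{Meier} J. Meier, \emph{Filling braided links with trisected surfaces}, arXiv:2010.11135.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7343--7386; arXiv:1507.08370.

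\bibitem{Otal} J.-P. Otal, \emph{Pr\'esentations en ponts du n\oe ud trivial}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 553--556.

\bibitem{Zupan} A. Zupan, \emph{Bridge and pants complexities of knots}, J. London Math. Soc. \textbf{87} (2013), 43--68.

\end{thebibliography}

\end{document}
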